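\documentclass[10pt,a4paper,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Trading entanglement for mixture with a bounded total error in interacting spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement produced by a quench can be kept under control by repeatedly replacing the evolved state with a mixed state that looks the same locally. That such schemes reach the right equilibrium has so far been supported by numerical and heuristic evidence. Here we give a scheme whose convergence we prove for every translation-invariant spin chain with finite-range interactions and every translation-invariant initial state. It stores a Gibbs state of range $m$ and bounded strength $R$, which is always physical and whose description does not grow with time. The changes made to the $m$-site density matrix, summed over infinitely many steps, are at most $(\ln d)/R$, where $d$ is the local dimension. Outside a discrete set of time steps, the scheme converges exponentially fast to a generalised Gibbs ensemble whose local charges are correct within the same bound. For the mixed-field Ising chain it can be made to reach exactly the thermal state. We also solve the original free-Fermion algorithm, and find that its error is exponential in $m$ rather than a stretched exponential.
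\end{abstract}

\maketitle

\section{Introduction}

A classical computer can follow a quantum spin chain only while the state of the chain has a compact description. At equilibrium, tensor networks supply one. After a quench the entanglement typically grows linearly in time \cite{calabrese}, and the size of the tensors grows exponentially. Local observables, meanwhile, are expected to settle to the values of a simple statistical ensemble. Most of the stored information should therefore be irrelevant to them.

Surace, Piani and Tagliacozzo \cite{spt} turned this remark into an algorithm. After each short evolution they replace the state by a mixed state with the same density matrices on small blocks. They tested the idea on free Fermions, by erasing the entries of the correlation matrix beyond a distance $m$. Their data showed relaxation towards the correct local values, with an error that they fitted to $\exp(-m^{0.642})$. They also observed that the truncated matrix need not describe a physical state. For interacting systems they left open the choice of the cost function, the design of a convergent optimisation, and the question of whether the picture survives at all.

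Several methods share this aim. They include variational evolution \cite{leviatan}, density-matrix truncation \cite{white}, dissipation-assisted operator evolution \cite{daoe} and the time evolution of local information \cite{kvorning,artiaco}. The closest descendants of Ref.~\cite{spt} are the tensor-network algorithm of Fr\'ias-P\'erez, Tagliacozzo and Ba\~nuls \cite{frias} and the locally optimised evolution of Wille \emph{et al.}~\cite{wille}. Both perform well on non-integrable Ising chains. To our knowledge, none of these methods has a proof of convergence for interacting chains, or a bound on the accumulated truncation error that stays small at infinite time.

Here we construct an algorithm that has both. Its truncation is a convex minimisation over Gibbs states of short range and \emph{bounded strength}. The bound on the strength keeps the resources fixed, at the price of slightly changing the local density matrices. Our main observation is that each such change is accompanied by a proportional increase of the entropy per site. Since that entropy is bounded, the errors are summable, and their sum can be made as small as desired (Theorem~\ref{thm:budget}). We then prove that the algorithm converges exponentially fast to the ensemble of the local charges, without being told what the charges are (Theorem~\ref{thm:main}). We make no assumption on integrability, eigenstates, or the temperature or purity of the initial state.

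Some ingredients are old. Alternating exact evolution with Jaynes' maximum-entropy projection \cite{jaynes} is known as an Ehrenfest chain, and is known to increase the entropy \cite{gorban}. Maximum-entropy states of local operators are used for quantum dynamics in Refs.~\cite{kvorning,perez}. That restricting the Lagrange multipliers relaxes the constraints is familiar in statistics \cite{dudik}, as is the Pythagorean inequality for information projections \cite{csiszar}. Our convergence proof follows the pattern used for alternating projections \cite{bauschke}. What we add is the bound on the total error, and the identification of the limit with an exponential rate, for infinite interacting quantum chains.

Our theorems concern the algorithm. We do not prove that the exact dynamics thermalises. When it does, we show that the algorithm can reproduce it uniformly in time.

\section{Robust aspects of interacting quenches}
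\label{sec:setting}

We consider an infinite chain of $d$-level systems with a translation-invariant Hamiltonian $H$ of finite range. All states are translation invariant. We write $\rho(a)$ for the expectation value of $a$, $\rho^{[m]}$ for the density matrix of $m$ consecutive sites, and $s(\rho)\in[0,\ln d]$ for the entropy per site. With $\alpha_t(a)=e^{iHt}ae^{-iHt}$, the exact evolution of the initial state $\rho_0$ is
\begin{equation}
\omega_t=\rho_0\circ\alpha_t .
\end{equation}

Let $\tr$ be the normalised trace. Fix a Hermitian basis of one-site operators that is orthonormal for $\tr$ and contains the identity. Its finite tensor products $P\ne\mathbb{I}$ are called strings, and $|P|$ is the length of the shortest interval supporting $P$. We denote by $\cE$ the space of extensive operators $K=\sum_P K_PP$ with real, translation-invariant coefficients such that
\begin{equation}
{\sum_P}'|K_P|\,e^{\mu|P|}<\infty\quad\text{for all }\mu .
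\end{equation}
The prime restricts the sum to strings starting at site $1$. We set
\begin{equation}
\rho(K)={\sum_P}'K_P\,\rho(P),\qquad \|K\|_2^2={\sum_P}'K_P^2 ,
\end{equation}
so that $\rho(K)$ is a value per site. An operator $k$ is a \emph{density} of $K$ if $K=\sum_x(k_x-\tr k)$, where $k_x$ are its translates. Then $\rho(K)=\rho(k)-\tr k$. We take $H$ traceless.

Fix $m$ at least as large as the range of $H$. Let $V\subset\cE$ be the space of operators with a density on $m$ consecutive sites, and let $M=\dim V<d^{2m}$. We use four standard facts.

(i) The Lieb--Robinson bound \cite{lr,nsy} holds with any exponential rate: $\alpha_t(a)$ can be approximated on the interval supporting $a$, enlarged by $\ell$ sites on each side, with error $O(e^{v_\mu|t|-\mu\ell})$. Hence $\alpha_t$ maps $\cE$ to itself. It preserves $\|K\|_2$, because $\|K\|_2^2=\sum_x\tr(k\,k_x)$ for a traceless density.

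(ii) The exact evolution conserves the entropy per site, $s(\rho\circ\alpha_t)=s(\rho)$ \cite{lanford}.

(iii) Let $K_N$ collect the terms of $K\in\cE$ inside $[1,N]$. The pressure $p(K)=\lim_N N^{-1}\ln\Tr e^{-K_N}$ exists and equals $\max_\rho[s(\rho)-\rho(K)]$ \cite{br}.

(iv) For $K\in V$ the maximiser is unique. It is the Gibbs state $\rho_K$. The functions $p(K)$ and $\rho_K(a)$, for local $a$, are real analytic on $V$, and the derivative of $p$ along $X$ is $-\rho_K(X)$ \cite{araki,br}.

We measure the distance of a state from a Gibbs ensemble by the excess free energy
\begin{equation}
D(\rho|K)=p(K)+\rho(K)-s(\rho)\ge0 ,
\end{equation}
which plays the role of a relative entropy per site. Facts (ii) and (iii) give $p(\alpha_tK)=p(K)$, and so
\begin{equation}
D(\rho\circ\alpha_t|K)=D(\rho|\alpha_tK).
\label{eq:cov}
\end{equation}

The information that one can hope to retain for ever with blocks of $m$ sites is carried by the operators that never outgrow them,
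\begin{equation}
W=\{K\in V:\ \alpha_tK\in V\text{ for all }t\}.
\end{equation}
We call them \emph{charges}. On $W$ the generator $L=i[H,\cdot\,]$ is an antisymmetric matrix. Its kernel consists of the conserved quantities of range $m$, including $H$. Any other eigenvectors are oscillating charges, $[H,A]=\nu A$ with $\nu\neq0$, such as a precessing total spin \cite{medenjak}.

If $Q_*\in W$ satisfies $\rho_{Q_*}(A)=\rho_0(A)$ for all $A\in W$, we call $\rho_{Q_*}$ the truncated generalised Gibbs ensemble (GGE) of the quench. Without oscillating charges this is the notion of Fagotti and Essler \cite{fagotti}. It exists whenever the charges of $\rho_0$ lie in the interior of their allowed range. Indeed, by (iii), $p(Q)+\rho_0(Q)$ then diverges at infinity in $W$, and its minimiser is $Q_*$.

\section{The algorithm}

Besides the range $m$ and the time step $\tau$, the algorithm has a refinement parameter $R>0$. Let $\cB_R\subset V$ be the set of operators that have an $m$-site density of operator norm at most $R$. We choose a compact convex set $\cB\subset V$ such that
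\begin{equation}
\cB\supseteq\cB_R,\qquad \alpha_t(\cB\cap W)=\cB\cap W\ \text{ for all }t.
\label{eq:admissible}
\end{equation}
Without oscillating charges the second condition is automatic, and one can take $\cB=\cB_R$. The ball $\|K\|_2\le\sqrt m\,R$ in $V$ satisfies both conditions for every $H$, since a string has at most $m$ translates inside a block. Thus no knowledge of $W$ is needed.

To truncate a state $\sigma$ we replace it by $\rho_{K(\sigma)}$, where
\begin{equation}
K(\sigma)=\operatorname*{arg\,min}_{K\in\cB}\,\big[\,p(K)+\sigma(K)\,\big].
\label{eq:trunc}
\end{equation}
This minimises $D(\sigma|K)$, but it requires only $\sigma^{[m]}$. The cost function is strictly convex (Lemma~\ref{lem:convex} below). The minimiser therefore exists and is unique, even for a pure $\sigma$, and there are no other local minima.

\medskip
\noindent\textbf{Algorithm.} Given $\rho_0$, repeat for $n=1,2,\dots$
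\begin{enumerate}
\item \emph{Evolution:} $\sigma_n=\rho_{n-1}\circ\alpha_\tau$.
\item \emph{Truncation:} $K_n=K(\sigma_n)$ and $\rho_n=\rho_{K_n}$.
\end{enumerate}

Each $\rho_n$ is a physical state, stored as $M$ real numbers. By (i), the matrix $\sigma_{n+1}^{[m]}$ is determined within $\eta$ by a block of $m+O(1+\tau+\ln\eta^{-1})$ sites of $\rho_n$. Since $K_n$ stays in a fixed bounded set, the known tensor-network representations of Gibbs states apply with constants independent of $n$. On $N$ sites, the Gibbs state of $K_n$ is within trace distance $\eta$ of a matrix product operator of bond dimension $\exp[\tilde O(\sqrt{\ln(N/\eta)})]$, where $\tilde O$ hides logarithms of its argument \cite{kaa}. For qubits it is exactly a mixture of matrix product states whose bond dimension is bounded independently of $N$ \cite{bakshi}.

The following lemma fixes the rate at which local accuracy is exchanged for entropy.

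\begin{lemma}
\label{lem:step}
Let $K=K(\sigma)$ and $\delta=\rho_K-\sigma$. For all $Q\in\cB$,
\begin{gather}
\delta(Q)\le\delta(K),\qquad R\,\|\delta^{[m]}\|_1\le\delta(K),\label{eq:opt}\\
s(\rho_K)-s(\sigma)=D(\sigma|K)+\delta(K),\label{eq:gain}\\
D(\rho_K|Q)+D(\sigma|K)\le D(\sigma|Q).\label{eq:pyth}
\end{gather}
\end{lemma}

\begin{proof}
The derivative of the cost function at $K$ along $Q-K$ is $\delta(K)-\delta(Q)$, and it is non-negative at a minimum. The maximum of $\delta(Q)$ over $\cB_R$ is $R\|\delta^{[m]}\|_1$. This proves \eqref{eq:opt}. Equation \eqref{eq:gain} follows from $s(\rho_K)=p(K)+\rho_K(K)$. It gives
\[
D(\rho_K|Q)-D(\sigma|Q)=\delta(Q)-\delta(K)-D(\sigma|K),
\]
and \eqref{eq:pyth} follows from \eqref{eq:opt}.
\end{proof}

If $K$ lies in the interior of $\cB$, then $\delta^{[m]}=0$ and the truncation is locally invisible, as required in Ref.~\cite{spt}. Errors arise only when the bound on the strength is reached.

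\section{Analytical results}

We first bound the accumulated error. Write $\delta_n=\rho_n-\sigma_n$.

\begin{theorem}
\label{thm:budget}
For every $H$, $\rho_0$ and $\tau>0$,
\begin{equation}
\sum_{n=1}^{\infty}\big\|\rho_n^{[m]}-\sigma_n^{[m]}\big\|_1\le\frac{\ln d-s(\rho_0)}{R}.
\label{eq:budget}
\end{equation}
Moreover, if $a$ acts on $\ell\le m$ consecutive sites,
\begin{equation}
|\rho_n(a)-\omega_{n\tau}(a)|\le\|a\|\Big[\frac{\ln d}{R}+C_\ell\, n\,e^{vn\tau-m/2}\Big],
\label{eq:short}
\end{equation}
where $v$ depends only on $H$, and $C_\ell$ only on $H$ and $\ell$.
\end{theorem}

\begin{proof}
By (ii), $s(\sigma_n)=s(\rho_{n-1})$. The left-hand sides of \eqref{eq:gain} therefore telescope, and
\begin{equation}
\sum_{n\ge1}\delta_n(K_n)\le\ln d-s(\rho_0).
\label{eq:sum}
\end{equation}
Together with \eqref{eq:opt} this is \eqref{eq:budget}. A second telescopic sum gives
\[
\rho_n(a)-\omega_{n\tau}(a)=\sum_{j=1}^n\delta_j\big(\alpha_{(n-j)\tau}a\big).
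\]
Replace each evolved operator by its normalised partial trace onto the $m$ sites centred on $a$. This does not increase its norm. By (i) it changes the operator by at most $\frac12C_\ell\|a\|e^{vn\tau-m/2}$. Now apply \eqref{eq:budget}.
\end{proof}

The right-hand side of \eqref{eq:budget} does not depend on $H$, $m$, $\tau$ or the duration of the simulation. Equation \eqref{eq:short} shows that the algorithm follows the exact transient for a time proportional to $m$.

For long times we need two more lemmas, proved in Appendices \ref{app:convex} and \ref{app:resonant}. Distances in $\cE$ refer to $\|\cdot\|_2$.

\begin{lemma}
\label{lem:convex}
Let $\cC$ be a compact convex subset of a finite-dimensional subspace of $\cE$. There is $c>0$ such that $p(K)-c\|K\|_2^2$ is convex on $\cC$. For $K\in\cC\cap V$ and $K'\in\cC$,
\begin{equation}
D(\rho_K|K')\ge c\,\|K-K'\|_2^2 .
\label{eq:lower}
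\end{equation}
\end{lemma}

\begin{lemma}
\label{lem:resonant}
There is a set of \emph{resonant} time steps, depending on $H$ and $m$ and finite in every interval $(0,T]$, with the following property. For every other $\tau>0$ there is $C$ such that, for all $K\in V$,
\begin{equation}
\dist(K,W)^2\le C\sum_{j=1}^{M}\dist(\alpha_{-j\tau}K,V)^2 .
\label{eq:observe}
\end{equation}
\end{lemma}

In particular, all sufficiently small steps are non-resonant. Some exclusion is necessary: for $H=\sum_x\sigma^z_x\sigma^z_{x+1}$ the map $\alpha_\pi$ is the identity.

\begin{theorem}
\label{thm:main}
Let $\tau$ be non-resonant. There are $C,\lambda>0$, depending only on $H$, $m$, $\cB$ and $\tau$, with the following property. For every initial state $\rho_0$ there is $Q_\infty\in\cB\cap W$ such that
\begin{equation}
\|K_n-\alpha_{-n\tau}Q_\infty\|_2\le Ce^{-\lambda n}\qquad(n\ge1).
\label{eq:conv}
\end{equation}
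Consequently $|\rho_n(a)-\rho_{Q_\infty}(\alpha_{n\tau}a)|\le C_ae^{-\lambda n}$ for every local $a$. For every charge $A\in W$ with an $m$-site density $a$,
\begin{equation}
|\rho_{Q_\infty}(A)-\rho_0(A)|\le\|a\|\,\frac{\ln d}{R}.
\label{eq:charges}
\end{equation}
If there are no oscillating charges, $\rho_n$ converges to the stationary state $\rho_{Q_\infty}$.
\end{theorem}

\begin{proof}
The constants below do not depend on $n$ or $\rho_0$, and may change from line to line. Define
\[
\Phi_n=\min_{Q\in\cB\cap W}D(\rho_n|Q),\qquad D_n=D(\sigma_n|K_n).
\]
The choice $Q=0$ shows that $\Phi_n\le\ln d$.

\emph{The state approaches every GGE in $\cB$.} Let $Q\in\cB\cap W$. By \eqref{eq:admissible} we may apply \eqref{eq:pyth} to $\alpha_{-\tau}Q$. Using \eqref{eq:cov},
\begin{equation}
D(\rho_{n+1}|\alpha_{-\tau}Q)\le D(\rho_n|Q)-D_{n+1}.
\label{eq:fejer}
\end{equation}
Hence $\Phi_{n+1}\le\Phi_n-D_{n+1}$.

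\emph{A state far from the charges produces entropy.} Apply Lemma~\ref{lem:convex} to the convex hull of $\cB\cup\alpha_\tau\cB$. For $n\ge1$,
\[
D_{n+1}=D(\rho_{K_n}|\alpha_\tau K_{n+1})\ge c\,\|\alpha_{-\tau}K_n-K_{n+1}\|_2^2 .
\]
Since $\alpha_t$ is an isometry and $K_{n+j}\in V$, the triangle inequality gives
\[
\dist(\alpha_{-j\tau}K_n,V)\le\sum_{i=1}^{j}\sqrt{D_{n+i}/c}\,.
\]
Inserting this in \eqref{eq:observe},
\begin{equation}
\dist(K_n,W)^2\le C\sum_{i=1}^MD_{n+i}.
\label{eq:production}
\end{equation}

\emph{The distance from the charges controls $\Phi_n$.} The set $\cB$ contains a ball of $V$ of some radius $r_0>0$ around the origin, and lies in one of radius $r_1$. Let $Q$ be the orthogonal projection of $K_n$ on $W$, and let $y=\|K_n-Q\|_2$. If $y>0$, the point $Q'=Q/(1+y/r_0)$ is a convex combination of $K_n$ and $r_0(Q-K_n)/y$. Thus $Q'\in\cB\cap W$, which is also true if $y=0$, and $\|K_n-Q'\|_2\le(1+r_1/r_0)\,y$. Now
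\begin{equation}
D(\rho_K|Q')=p(Q')-p(K)+\rho_K(Q'-K)
\label{eq:bregman}
\end{equation}
is the remainder of the first-order Taylor expansion of $p$. By (iv) it is at most $C\|K-Q'\|_2^2$ on $\cB$. Therefore $\Phi_n\le C\dist(K_n,W)^2$.

\emph{Convergence.} The three steps combine to give
\begin{equation}
\Phi_{n+M}\le\Phi_n-\sum_{i=1}^MD_{n+i}\le(1-\chi)\,\Phi_n
\label{eq:contract}
\end{equation}
for some $\chi\in(0,1)$. So $\Phi_n\le Ce^{-2\lambda n}$ for some $\lambda>0$. Write a minimiser in the definition of $\Phi_n$ as $\alpha_{-n\tau}Q_n$, with $Q_n\in\cB\cap W$. For $j\ge n$, Eqs.~\eqref{eq:lower} and \eqref{eq:fejer} give
\[
c\,\|\alpha_{j\tau}K_j-Q_n\|_2^2\le D(\rho_j|\alpha_{-j\tau}Q_n)\le\Phi_n .
\]
It follows that $\|Q_j-Q_n\|_2\le2\sqrt{\Phi_n/c}$. The sequence $Q_n$ thus has a limit $Q_\infty\in\cB\cap W$, and \eqref{eq:conv} holds. By \eqref{eq:cov} and uniqueness, $\rho_{\alpha_{-t}Q}=\rho_Q\circ\alpha_t$ for $Q\in W$. The statement on local observables follows because $\rho_K(a)$ is Lipschitz on $\cB$.

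\emph{Values of the charges.} For $A\in W$,
\[
\rho_n(\alpha_{-n\tau}A)-\rho_0(A)=\sum_{j=1}^n\delta_j(\alpha_{-j\tau}A).
\]
The operators $\pm RA/\|a\|$ lie in $\cB\cap W$, and so do their images under $\alpha_t$. By \eqref{eq:opt} and \eqref{eq:sum}, the sum is at most $\|a\|(\ln d)/R$ in modulus. By \eqref{eq:conv}, the first term on the left tends to $\rho_{Q_\infty}(A)$.
\end{proof}

\begin{corollary}
\label{cor:gge}
If the truncated GGE $\rho_{Q_*}$ exists, then $\|Q_\infty-Q_*\|_2=O(1/R)$ as $R\to\infty$, uniformly in the non-resonant step $\tau$.
\end{corollary}

\begin{proof}
On $W$, the map $Q\mapsto\rho_Q|_W$ is minus the gradient of $p$. By Lemma~\ref{lem:convex} it is injective and has an invertible derivative. Its inverse is thus defined and Lipschitz near $\rho_0|_W$. Apply \eqref{eq:charges}.
\end{proof}

For the standard non-integrable benchmark, even this residual error can be removed. Consider the mixed-field Ising chain
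\begin{equation}
H=\sum_j\big(J\sigma^z_j\sigma^z_{j+1}+h_x\sigma^x_j+h_z\sigma^z_j\big),
\label{eq:mfi}
\end{equation}
with $Jh_xh_z\ne0$. Let $e_-$ and $e_+$ be its lowest and highest energies per site.

\begin{corollary}
\label{cor:ising}
Let $\rho_0$ be any state with $e=\rho_0(H)\in(e_-,e_+)$. Take any $m\ge2$, any $R>0$, a non-resonant $\tau$, and
\begin{gather*}
\cB=\{K+\beta H:\ K\in\cB_R,\ |\beta|\le b\},\\
b>\frac{\ln2+2R}{\min(e-e_-,\,e_+-e)} .
\end{gather*}
Then the algorithm conserves the energy exactly. Every local expectation value converges exponentially fast to its value in the thermal state of \eqref{eq:mfi} with energy $e$ per site.
\end{corollary}

\begin{proof}
Appendix~\ref{app:ising} shows that $W$ consists of the multiples of $H$. By Theorem~\ref{thm:main} the limit is thermal, and it remains to check the energy. Suppose that $\sigma_n(H)=e$, and write $K_n=K+\beta H$ as in the definition of $\cB$. Let $\phi$ be a state of energy $e_-$. Comparing the cost of $K_n$ with that of $0$, and using (iii),
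\[
\ln2\ge(\sigma_n-\phi)(K_n)\ge\beta(e-e_-)-2R .
\]
So $\beta<b$. A state of energy $e_+$ gives $\beta>-b$. Hence $K_n\pm\epsilon H\in\cB$ for small $\epsilon$, and \eqref{eq:opt} forces $\delta_n(H)=0$. The claim follows by induction.
\end{proof}

We next compare with the exact dynamics at all times. A known danger of truncations is that erroneous correlations flow back to short distances and spoil observables that had already relaxed \cite{kvorning}. Here this cannot happen if the blocks of $m$ sites are close to equilibrium when the truncations begin.

\begin{corollary}
\label{cor:alltimes}
Let $Q\in\cB$ be conserved. Evolve exactly up to a time $t_0$ and start truncating then, so that $\sigma_1=\omega_{t_0}$. For every local $a$ and all $n\ge1$,
\begin{equation}
|\rho_n(a)-\rho_Q(a)|\le C_a\big\|\omega_{t_0}^{[m]}-\rho_Q^{[m]}\big\|_1 ,
\label{eq:stable}
\end{equation}
with $C_a$ independent of $n$, $t_0$ and $\tau$. In particular, if $\omega_t$ converges locally to $\rho_Q$, the largest error on $a$ over the entire evolution tends to zero as $t_0\to\infty$.
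\end{corollary}

\begin{proof}
Call $\epsilon$ the trace norm in \eqref{eq:stable}. By \eqref{eq:bregman} and \eqref{eq:opt},
\begin{align*}
D(\rho_1|Q)+D(\rho_Q|K_1)&=(\rho_1-\rho_Q)(Q-K_1)\\
&\le(\sigma_1-\rho_Q)(Q-K_1)\\
&\le C\epsilon\,\|Q-K_1\|_2 .
\end{align*}
With \eqref{eq:lower} this gives $\|Q-K_1\|_2\le C\epsilon$, and then $D(\rho_1|Q)\le C\epsilon^2$. By \eqref{eq:fejer} the last bound holds for every $\rho_n$. Using \eqref{eq:lower} again, $\|K_n-Q\|_2\le C\epsilon$, and (iv) gives \eqref{eq:stable}.
\end{proof}

An implementation will evaluate the $m$-site matrices only approximately, for instance because of a finite bond dimension. Suppose that each $K_n\in\cB$ satisfies only $\delta_n(Q)\le\delta_n(K_n)+\eta$ for all $Q\in\cB$. Then the inequalities \eqref{eq:opt}, \eqref{eq:pyth} and \eqref{eq:fejer} acquire a term $\eta$, while \eqref{eq:gain} and \eqref{eq:production} are unchanged. The first $n$ truncation errors sum to at most $(\ln d+n\eta)/R$, and \eqref{eq:contract} becomes $\Phi_{n+M}\le(1-\chi)\Phi_n+M\eta$. Thus $O(\ln\eta^{-1})$ steps bring $K_n$ within $O(\sqrt\eta)$ of $W$, and the drift of the charges by then exceeds the bound \eqref{eq:charges} by at most $O(\eta\ln\eta^{-1})$.

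We finally return to the linear truncation benchmarked in Ref.~\cite{spt}, which erases Fermionic correlations at distances larger than $m$. The model is the Fermionic form of
\[
H(\theta)=-\sin\theta\sum_j\sigma_j^x\sigma_{j+1}^x-\cos\theta\sum_j\sigma_j^z ,
\]
quenched from the ground state of $H(\theta_0)$. Both angles lie in $(0,\pi/2)$ and differ from $\pi/4$. Define $\kappa=|\ln\tan\theta|$ and $\kappa_0=|\ln\tan\theta_0|$, and let $f_j$ be the Fourier coefficients of
\begin{equation}
f(k)=\frac{\cos(\theta-\theta_0)-\sin(\theta+\theta_0)\cos k}
{(1-\sin2\theta\cos k)\sqrt{1-\sin2\theta_0\cos k}}\,.
\label{eq:f}
\end{equation}

\begin{proposition}
\label{prop:free}
On the infinite chain, for every time step and every $m\ge1$, the occupation of a site computed by the algorithm of Ref.~\cite{spt} converges to a limit $e(m)$. Its difference from the exact equilibrium value $e(\infty)$ is
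\begin{equation}
e(m)-e(\infty)=-\frac{\cos2\theta}{4\cos\theta}\,\frac{f_m}{\cosh(m\kappa)} .
\label{eq:exact}
\end{equation}
If $\kappa_0<\kappa$, this is asymptotic to a non-zero multiple of $m^{-1/2}e^{-(\kappa+\kappa_0)m}$.
\end{proposition}

The proof is in Appendix~\ref{app:free}. The main quench of Ref.~\cite{spt} has $\theta_0=\pi/4+0.1$ and $\theta=\pi/4+0.3$, so $\kappa_0\simeq0.20$ and $\kappa\simeq0.64$. The stretched exponential fitted there on a finite ring is therefore not the asymptotic law. The error decays as a true exponential, with rate about $0.84$.

\section{Conclusion}

Entanglement can be traded for mixture in any translation-invariant chain with finite-range interactions, using physical states of fixed complexity and with an arbitrarily small total truncation error. For non-resonant time steps the resulting dynamics converges exponentially fast, and its limit is fixed by the charges that fit in a block of $m$ sites. This establishes, for interacting systems, the mechanism that Ref.~\cite{spt} proposed and tested on free Fermions.

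The result also shows where the method must fail. The limit is built from strictly local charges. It is wrong whenever such ensembles miss the true steady state, as reported for some quenches of the XXZ chain \cite{pozsgay,wouters}, or when the initial state is a non-thermal eigenstate of a chain that conserves only the energy.

Two quantitative questions remain open. We have not estimated how the rate $\lambda$ depends on $m$, $R$ and $\tau$; it is a property of the algorithm and need not be a physical relaxation rate. We also have no error bound for the intermediate times between those covered by \eqref{eq:short} and the final relaxation, except in the setting of Corollary~\ref{cor:alltimes}.

\section{Appendix}

\subsection{Curvature of the pressure}
\label{app:convex}

Strict convexity of the pressure is a classical result \cite{griffiths}. Quantitative versions for local quantum Hamiltonians are given in Refs.~\cite{anshu,strong}, the latter with a constant independent of the volume. We need the interactions $\alpha_\tau K$, whose range is infinite, so we give a direct proof of Lemma~\ref{lem:convex}. The Gaussian filter and the inner product below are those used for quantum Gibbs samplers \cite{ckg}.

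Take $K\in\cC$, and $X$ in the span of $\cC$ with $\|X\|_2=1$. We work on the sites $[1,N]$ with $N$ large. All constants are uniform in $K$, $X$, $N$ and the position in the chain; this is possible because $K$ and $X$ range over bounded subsets of a finite-dimensional space. Put
\[
g=\frac{e^{-K_N}}{\Tr e^{-K_N}},\qquad (A,B)=\Tr\big(g^{1/2}A^\dagger g^{1/2}B\big).
\]
This inner product obeys $|(A,B)|\le\|A\|\|B\|$. Let $\bar X=X_N-\Tr(gX_N)$. In an eigenbasis of $g$,
\[
\partial_u^2\ln\Tr e^{-K_N-uX_N}\Big|_{u=0}
=\sum_{i,j}\frac{g_i-g_j}{\ln g_i-\ln g_j}\,|\bar X_{ij}|^2 .
\]
The logarithmic mean is at least the geometric mean, so this is at least $(\bar X,\bar X)$. We show in three steps that $(\bar X,\bar X)\ge2cN$.

\emph{Reduced states are not too singular.} Let $I$ be an interval of $\ell$ sites and $\psi$ a unit vector on $I$. Set $g'=|\psi\rangle\langle\psi|\otimes\Tr_Ig$. The relative entropy satisfies
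\[
S(g'\|g)=\Tr[(g'-g)K_N]+S(g)-S(g')\le C_0\ell .
\]
Indeed, only strings meeting $I$ contribute to the first term, and $S(g)\le S(g')+\ell\ln d$ by subadditivity. Monotonicity under the measurement of $|\psi\rangle\langle\psi|$ gives $S(g'\|g)\ge-\ln\langle\psi|g_I|\psi\rangle$, where $g_I$ is the reduced state on $I$. Hence $g_I\ge e^{-C_0\ell}\,\mathbb{I}$.

\emph{Each site detects $X$.} Let $x\le N/2$, and average over Haar-random unitaries $O$ on site $x$. The mean of $\tr([O,X_N]^\dagger[O,X_N])$ is $2\sum X_P^2$, summed over the strings in $[1,N]$ that act non-trivially on $x$. For large $N$, the strings starting at $x$ already make this at least $1$. So there is a one-site unitary $O_x$ for which $B_x=[O_x,X_N]$ has $\tr(B_x^\dagger B_x)\ge1$.

Dropping the strings longer than $\ell$ changes $B_x$ in norm by at most $\epsilon_\ell=C_\mu e^{-\mu\ell}$, for any $\mu$. What remains acts on at most $2\ell$ consecutive sites. Let $q_x=\Tr(gB_x^\dagger B_x)$. By the first step,
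\[
\sqrt{q_x}\ge e^{-C_0\ell}(1-\epsilon_\ell)-\epsilon_\ell .
\]
Choosing $\mu>C_0$ and a large fixed $\ell$ bounds $q_x$ below by a positive constant. Let $E_i$ be the eigenvalues of $K_N$. Jensen's inequality gives
\begin{align*}
(B_x,B_x)&=\sum_{i,j}g_j|(B_x)_{ij}|^2e^{-(E_i-E_j)/2}\\
&\ge q_x\exp\Big(-\frac{\Tr(gB_x^\dagger[K_N,B_x])}{2q_x}\Big).
\end{align*}
Both $\|B_x\|$ and $\|[K_N,B_x]\|$ are bounded. Hence $(B_x,B_x)\ge c_1>0$.

\emph{The contributions add up.} Call a uniformly bounded family $F_x$ \emph{localised} if $F_x$ can be approximated on $[x-\ell,x+\ell]$ within $Ce^{-\ell}$ for all $\ell$. Sums, products and adjoints of such families are localised. Two localised families satisfy
\begin{equation}
\|[F_x,F'_y]\|\le Ce^{-|x-y|/3}.
\label{eq:comm}
\end{equation}
The family $B_x$ is localised. So is the family of terms of $X_N$, grouped by the first site of each string.

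Let $O_x(t)=e^{itK_N}O_xe^{-itK_N}$, and let $\varphi_w$ be the normalised centred Gaussian of width $w\le1$. Define
\begin{align*}
\tilde O_x&=\int\varphi_w(t)\,O_x(t)\,dt,\\
\tilde O_x^{\pm}&=g^{\pm1/2}\tilde O_xg^{\mp1/2}=\int\varphi_w(t\mp i/2)\,O_x(t)\,dt .
\end{align*}
The Lieb--Robinson bound for exponentially decaying interactions \cite{nsy} approximates $O_x(t)$ on $[x-\ell,x+\ell]$ within $Ce^{v|t|-\ell}$. Thus $\tilde O_x$ is localised uniformly in $w$, and $\tilde O_x^\pm$ are localised for each fixed $w$. Also $\|\tilde O_x-O_x\|\le Cw$. By \eqref{eq:comm},
\[
\|[\tilde O_x-O_x,X_N]\|\le C\sum_{y\in\mathbb Z}\min\big(w,e^{-|x-y|/3}\big),
\]
which vanishes as $w\to0$. We fix $w$ so small that $\operatorname{Re}(B_x,[\tilde O_x,X_N])\ge c_1/2$.

Now define a localised family by $Y_x^\dagger=B_x^\dagger\tilde O_x^+-\tilde O_x^-B_x^\dagger$, and put $Y=\sum_{x\le N/2}Y_x$. Cyclicity of the trace gives, for every operator $Z$,
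\[
(Y,Z)=\sum_{x\le N/2}\big(B_x,[\tilde O_x,Z]\big).
\]
Taking $Z=\bar X$ gives $|(Y,\bar X)|\ge\lfloor N/2\rfloor c_1/2$. Taking $Z=Y$ and using \eqref{eq:comm} gives $(Y,Y)\le CN$. By the Cauchy--Schwarz inequality, $(\bar X,\bar X)\ge2cN$ for some $c>0$.

Therefore $N^{-1}\ln\Tr e^{-K_N}-c\|K\|_2^2$ is convex on $\cC$ for all large $N$, and so is its limit. For \eqref{eq:lower}, let $X=K'-K$ and $0<u<1$. Fact (iii) and this convexity give
\begin{align*}
-u\rho_K(X)&\le p(K+uX)-p(K)\\
&\le u\,[p(K')-p(K)]-c\,u(1-u)\|X\|_2^2 .
\end{align*}
Divide by $u$, let $u\to0$, and use $s(\rho_K)=p(K)+\rho_K(K)$. \qed

\subsection{Resonant time steps}
\label{app:resonant}

We prove Lemma~\ref{lem:resonant}. Both sides of \eqref{eq:observe} are unchanged when an element of $W$ is added to $K$. If $W=V$ there is nothing to prove. Otherwise, regard the sum in \eqref{eq:observe} as a quadratic form $G_\tau$ on the orthogonal complement of $W$ in $V$. Call $\tau$ resonant if $\det G_\tau=0$. For all other $\tau$ the form is positive definite, and \eqref{eq:observe} holds.

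A commutator with $H$ lengthens the support of a density by a bounded amount, and multiplies its norm by at most a constant times that length. Hence $\|L^jK\|_2\le C^{j+1}j!\,\|K\|_2$ for $K\in V$. Since $\alpha_t$ is an isometry, $t\mapsto\alpha_tK$ is real analytic on the whole line for the norm $\|\cdot\|_2$. So $\det G_\tau$ is real analytic on the whole line, and it suffices to show that it does not vanish identically.

If it did, there would be steps $\tau_i\to0$ and unit vectors $K^{(i)}\perp W$ with $\alpha_{-j\tau_i}K^{(i)}\in V$ for $0\le j\le M$. Passing to a subsequence, $K^{(i)}$ tends to a unit vector $K\perp W$. For $j\le M$, the finite differences $\tau_i^{-j}(1-\alpha_{-\tau_i})^jK^{(i)}$ lie in $V$ and converge to $L^jK$. The $M+1$ vectors $K,LK,\dots,L^MK$ thus lie in a space of dimension $M$. One of them is a combination of the preceding ones, so their span is invariant under $L$, and hence under $\alpha_t$. This gives $K\in W$, a contradiction. \qed

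\subsection{Charges of the mixed-field Ising chain}
\label{app:ising}

Chiba \cite{chiba} proved the following for the Hamiltonian \eqref{eq:mfi} on a ring of $N$ sites, with $Jh_xh_z\neq0$. Every operator that commutes with $H$ and is a sum of terms acting on at most $N/2$ consecutive sites is a linear combination of $H$ and the identity. We only have to exclude oscillating charges.

Suppose that the complexification of $W$ contains $A\neq0$ with $[H,A]=\nu A$ and $\nu\neq0$. The frequency $\nu$ is real, and exchanging $A$ with $A^\dagger$ we may take $\nu>0$. The identity involves only strings of bounded length, so it holds for the corresponding matrices on any long ring.

The operator $[A,A^\dagger]$ is traceless, has range at most $2m-1$, and commutes with $H$. By Chiba's theorem $[A,A^\dagger]=\zeta H$ for some $\zeta$. Moreover
\[
\zeta\Tr H^2=\Tr\big([H,A]A^\dagger\big)=\nu\Tr(AA^\dagger)>0 .
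\]
Therefore $S^z=H/\nu$ and $S^+=\sqrt{2/(\zeta\nu)}\,A$ obey the commutation relations of $su(2)$. The spectrum of $H$ is then symmetric about zero. But $\tr H^3=6NJh_z^2\neq0$, because the only three terms of $H$ whose product has non-zero trace are $\sigma^z_j\sigma^z_{j+1}$, $\sigma^z_j$ and $\sigma^z_{j+1}$. This contradiction shows that $W$ is spanned by $H$.

\subsection{Exact solution of the free-Fermion truncation}
\label{app:free}

We prove Proposition~\ref{prop:free}. Write the Fourier transform of the correlation matrix as $\frac12[\mathbb{I}+\bm v(k)\cdot\bm\sigma]$. The occupation of a site is $\frac12+\frac12\int v_z\,dk/2\pi$. After a shift of $k$ by $\pi$, the Hamiltonian corresponds to the vector
\[
\bm h(k)=(0,\ \sin\theta\sin k,\ \cos\theta-\sin\theta\cos k),
\]
with $|\bm h|^2=1-\sin2\theta\cos k$. The initial vector is $\bm v_0=\bm h_0/|\bm h_0|$, where $\bm h_0$ belongs to $\theta_0$. One time step $U$ rotates $\bm v(k)$ about $\bm h(k)$ by the angle $4\tau|\bm h(k)|$. The exact equilibrium values are those of the component $f\bm h$, where $f=\bm v_0\cdot\bm h/|\bm h|^2$ is the function \eqref{eq:f}. The truncation is the orthogonal projection $\Pi$, in $L^2$, onto trigonometric polynomials of degree at most $m$.

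The algorithm iterates the contraction $\Pi U\Pi$, which acts on a space of finite dimension. An eigenvector with eigenvalue $z$ of modulus one loses no norm under $\Pi$, so it satisfies $U\bm v=z\bm v$. The transverse eigenvalues $e^{\pm4i\tau|\bm h(k)|}$ equal $z$ at only finitely many $k$. Hence $z=1$ and $\bm v=q(k)\bm h$. Then $v_z\pm iv_y=q(k)(\cos\theta-\sin\theta\,e^{\mp ik})$. The two brackets have no common zero in $e^{ik}\in\mathbb C\setminus\{0\}$, so $q$ is a trigonometric polynomial of degree at most $m-1$. Conversely, every such $q\bm h$ is a fixed vector.

The powers of $\Pi U\Pi$ therefore converge to the orthogonal projection onto these vectors. Let $q\bm h$ be the projection of $\bm v_0$, and put $u=f-q$, which is even in $k$. Orthogonality says that the Fourier coefficients of $|\bm h|^2u$ vanish for $|j|\le m-1$:
\[
u_{j+1}+u_{j-1}=\frac{2u_j}{\sin2\theta}=2u_j\cosh\kappa .
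\]
The boundary values are $u_{\pm m}=f_m$, so
\[
u_j=f_m\frac{\cosh(j\kappa)}{\cosh(m\kappa)}\qquad(|j|\le m).
\]
The error of the occupation is
\[
-\frac12\int u\,h_z\,\frac{dk}{2\pi}=-\frac12(u_0\cos\theta-u_1\sin\theta),
\]
where $h_z$ is the third component of $\bm h$. This is \eqref{eq:exact}.

If $\kappa_0<\kappa$, the singularities of $f$ closest to the unit circle are the inverse square roots at $e^{ik}=e^{\pm\kappa_0}$. There the numerator of \eqref{eq:f} equals $-\sin(\theta-\theta_0)\cot2\theta_0\neq0$. By Darboux's theorem, $f_m$ is asymptotic to a non-zero multiple of $m^{-1/2}e^{-\kappa_0m}$. \qed

\end{document}
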